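\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{rrule}{Reduction Rule}[section]
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\noindent\textit{Proof of Claim.} }{\hfill$\blacksquare$\medskip}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PHC}{{\normalfont coNP $\subseteq$ NP/poly}}
\newcommand{\FCGP}{{\normalfont\textsc{$\alpha$-FCGP}}}
\newcommand{\Deg}{{\normalfont\textsc{Degrading $\alpha$-FCGP}}}
\newcommand{\DegMax}{{\normalfont\textsc{Degrading Max $\alpha$-FCGP}}}
\DeclareMathOperator{\val}{val}

\title{Optimal Kernel Exponents for Covering Many (or Few) Edges\\ with $k$ Vertices}
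\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{$\alpha$-Fixed Cardinality Graph Partitioning} we choose exactly $k$ vertices so as to maximize or minimize a weighted count of the edges that they touch. Its degrading cases include \textsc{Partial Vertex Cover} and \textsc{Max $(k,n-k)$-Cut}. Koana, Komusiewicz, Nichterlein, and Sommer gave kernels of size $k^{\Oh(c)}$ on $c$-closed graphs and $k^{\Oh(d)}$ on $d$-degenerate graphs for these cases. They asked whether their results extend to weakly closed graphs.

Assuming coNP $\not\subseteq$ NP/poly, we determine both exponents exactly and answer the question. For every $c\ge2$, the optimal exponent on $c$-closed graphs is $c+2$. For every $d\ge2$, the optimal exponent for maximization on $d$-degenerate graphs is $d$. On weakly closed graphs the problem is fixed-parameter tractable, but it has no polynomial kernel even when the weak closure is two.
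\end{abstract}

\section{Introduction}

Several classic graph problems ask for $k$ vertices that cover as many, or as few, edges as possible. They differ in how an edge with two selected endpoints is valued against an edge with one. The following problem, which goes back to Bonnet et al.~\cite{BEPT15}, treats them together. Here $m(S)$ counts the edges inside $S$, and $m(S,V(G)\setminus S)$ counts the edges leaving $S$.

\begin{quote}
\textsc{Max (Min) $\alpha$-Fixed Cardinality Graph Partitioning} (\FCGP)\\
\textbf{Input:} A graph $G$, a positive integer $k$, and a rational number $t$.\\
\textbf{Question:} Does some set $S$ of exactly $k$ vertices have value
\[\val(S):=(1-\alpha)\,m(S)+\alpha\,m(S,V(G)\setminus S)\]
at least $t$ (at most $t$)?
\end{quote}

Maximization with $\alpha=1/2$ is \textsc{Partial Vertex Cover}, and with $\alpha=1$ it is \textsc{Max $(k,n-k)$-Cut}. Counting degrees gives
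\begin{equation}\label{eq:val}
\val(S)=\alpha\sum_{v\in S}\deg(v)+(1-3\alpha)\,m(S).
\end{equation}
The \emph{degrading} cases are those in which edges inside $S$ are a disadvantage. Throughout, \Deg{} means either maximization with a fixed rational $\alpha\in(1/3,1]$ or minimization with a fixed rational $\alpha\in(0,1/3)$. We write \DegMax{} for the former. The parameter is always $k$.

\paragraph{Known results.}
Amini et al.~\cite{AFS11} showed that \textsc{Partial Vertex Cover} is fixed-parameter tractable on $d$-degenerate graphs. Koana, Komusiewicz, Nichterlein, and Sommer~\cite{KKNS22} proved that \Deg{} has kernels of size $k^{\Oh(d)}$ on $d$-degenerate graphs and $k^{\Oh(c)}$ on $c$-closed graphs. Unless \PHC, they excluded size $\Oh(k^{d-2-\epsilon})$ for maximization and size $\Oh(k^{c-3-\epsilon})$ for both variants. For minimization they obtained a kernel of size $(d+k)^{\Oh(1)}$. They also showed that the non-degrading cases are W[1]-hard on $2$-closed graphs. Independently, Panolan and Yaghoubizade~\cite{PY22} compressed \textsc{Partial Vertex Cover} on $d$-degenerate graphs to $\Oh(k^{d+1})$ vertices that carry weights of up to $kd$ bits. Fomin et al.~\cite{FGIK23} later gave approximation schemes and subexponential algorithms for \FCGP.

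The first two open questions in~\cite{KKNS22} ask for smaller kernels and for an extension to the weak closure $\gamma$ of Fox et al.~\cite{FRSWW20}, which is at most $\min(c,d+1)$. Such an extension is plausible. Minimization with $\alpha=0$ has a kernel with $\gamma k^2$ vertices~\cite{KKS20a}, and \textsc{Connected Vertex Cover} and \textsc{Capacitated Vertex Cover} have kernels of size $k^{\Oh(\gamma)}$~\cite{KKS21}.

\paragraph{Our results.}
We settle both questions for the kernels of size $k^{\Oh(c)}$ and $k^{\Oh(d)}$; see Table~\ref{tab:overview}. The optimal exponents are $c+2$ (Theorem~\ref{thm:closure}) and $d$ (Theorem~\ref{thm:degeneracy}). On weakly $2$-closed graphs no polynomial kernel exists (Theorem~\ref{thm:weak}). Thus, closure and degeneracy each yield polynomial kernels, while their common generalization does not.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lllll@{}}
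\toprule
&\multicolumn{2}{c}{Previous bounds~\cite{KKNS22}}&\multicolumn{2}{c}{This work}\\
Graph class&kernel&excluded&kernel&excluded\\
\midrule
$c$-closed, $c\ge2$&$k^{\Oh(c)}$&$\Oh(k^{c-3-\epsilon})$&$\Oh(k^{c+2})$&$\Oh(k^{c+2-\epsilon})$\\
$d$-degenerate, $d\ge2$ (\textsc{Max})&$k^{\Oh(d)}$&$\Oh(k^{d-2-\epsilon})$&$\Oh(k^{d}\log k)$&$\Oh(k^{d-\epsilon})$\\
weakly $\gamma$-closed, $\gamma\ge2$&open&$\Oh(k^{\gamma-3-\epsilon})$&exists (FPT)&every polynomial\\
\bottomrule
\end{tabular}
\caption{Kernel sizes for \Deg. The lower bounds assume coNP $\not\subseteq$ NP/poly.}
\label{tab:overview}
\end{table}

These ranges of $c$, $d$, and $\gamma$ contain all nontrivial cases. A $1$-degenerate graph is a forest. In a weakly $1$-closed graph, and so in a $1$-closed graph, every connected induced subgraph has a universal vertex. In both situations, dynamic programming over the number of selected vertices solves the problem in polynomial time.

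For the upper bounds, we first reduce a weighted instance by exchange arguments in the style of~\cite{KKNS22,PY22}. Removing the weights by padding degrees would destroy the exponent. We therefore express the reduced instance as a small circuit and translate the circuit back. This step increases the parameter. For $d\ge3$ we show that an increase is unavoidable if the output is to have bounded degeneracy (Proposition~\ref{prop:strict}).

Most of the work lies in the lower bounds. For $c$-closed graphs we build a gadget that stores $p^{c+2}$ bits and from which $\Oh(p)$ selected vertices can read any one bit. For weakly closed graphs we select one of $b^J$ instances with $b^{\Oh(1)}$ vertices, where the hidden exponent does not depend on $J$. The selection uses trees of cliques, each steered by the leaves of smaller trees.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $N(v)$ and $\Delta(G)$ denote a neighborhood and the maximum degree. The \emph{size} of a graph is its number of vertices plus its number of edges. Constants in the $\Oh$ notation may depend on $\alpha$, $c$, and $d$. See~\cite{CFK15} for kernels and compressions. Our kernels output a graph in the same class as the input.

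\paragraph{Graph parameter definitions.}
A graph is \emph{$d$-degenerate} if it has an acyclic orientation with all out-degrees at most $d$. It is \emph{$c$-closed} if any two nonadjacent vertices have fewer than $c$ common neighbors. It is \emph{weakly $\gamma$-closed} if it has a \emph{closure ordering}: a vertex ordering in which any two nonadjacent vertices $u<v$ have fewer than $\gamma$ common neighbors after $u$~\cite{FRSWW20}. Such an ordering can be found greedily. Graphs without a $4$-cycle are $2$-closed.

\paragraph{Sunflowers.}
A \emph{sunflower} is a family of sets whose pairwise intersections all equal the same set, the \emph{core}. Among more than $j!\,(q-1)^j$ distinct sets of size $j$, a sunflower with $q$ sets can be found in polynomial time~\cite{ER60,CFK15}.

\paragraph{Weak compositions.}
All lower bounds use the following criterion.

\begin{lemma}[\cite{DM12,DvM14,HW12}]\label{lem:composition}
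Let $q>0$. Suppose that a polynomial-time algorithm turns any $N$ instances of an NP-hard problem, each of length at most $n$, into one instance of a parameterized problem $\Pi$. Suppose that the output is a yes-instance exactly when some input is, and that its parameter is at most $N^{1/q+o(1)}n^{\Oh(1)}$. Then $\Pi$ has no compression of bitsize $\Oh(k^{q-\epsilon})$ for any $\epsilon>0$, unless \PHC.
\end{lemma}

\section{A Data Reduction Framework via Weights and Circuits}

Let $\lambda:=|3\alpha-1|/\alpha>0$, and let $\eta$ be the denominator of $\lambda$. A \emph{weighted instance} $(G,w,k,t)$ assigns an integer multiple $w(v)$ of $1/\eta$ to every vertex. It asks for a set $S$ of exactly $k$ vertices with
\[f(S):=\sum_{v\in S}w(v)-\lambda\,m(S)\ \ge\ t.\]
Instances with fewer than $k$ vertices are rejected at once. By~\eqref{eq:val}, \Deg{} is the special case $w=\deg$ for maximization and $w=-\deg$ for minimization, after rescaling $t$. The weights play the role of the counters in~\cite{KKNS22}. When a vertex is deleted, the other weights do not change.

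\subsection{Exchange Arguments}

\begin{lemma}\label{lem:exchange}
Let $v$ be a vertex. Suppose that for every set $R$ of $k-1$ other vertices there is a vertex $u\notin R\cup\{v\}$ with $w(u)\ge w(v)$ and $N(u)\cap R\subseteq N(v)$. Then deleting $v$ yields an equivalent instance.
\end{lemma}
\begin{proof}
We have $f(R\cup\{u\})\ge f(R\cup\{v\})$.
\end{proof}

When applying this lemma, we say that $y\in R$ \emph{rules out} a candidate $u$ if $y=u$ or $y\in N(u)\setminus N(v)$.

\begin{lemma}\label{lem:clip}
Let $\omega$ be the $k$th largest weight and let $D:=\lceil\lambda k\rceil$. Every optimal set contains all vertices of weight at least $\omega+D$ and no vertex of weight at most $\omega-D$. In polynomial time we can compute an equivalent instance with the same $G$ and $k$ whose weights lie in $[-D,D]$.
\end{lemma}
\begin{proof}
A $k$-set that misses a vertex of weight at least $\omega+D$ contains a vertex of weight at most $\omega$. A $k$-set that contains a vertex of weight at most $\omega-D$ misses a vertex of weight at least $\omega$. In either case, swapping the two vertices gains at least $D-\lambda(k-1)>0$.

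Now replace $w(v)$ by the point of $[-D,D]$ that is closest to $w(v)-\omega$. The first statement applies to the new instance with the same forced and forbidden vertices. On the $k$-sets that respect these, the old and new objectives differ by a known constant. We subtract this constant from $t$.
\end{proof}

\subsection{Reduction to the Unweighted Problem}

\begin{lemma}\label{lem:unweight}
Let $(G,w,k,t)$ have integer weights, and let $M:=1+\Delta(G)+\max_v|w(v)|$. In time polynomial in $|V(G)|$ and $M$, we can compute an equivalent instance $(G',k,t')$ of \Deg{} of size $|V(G)|\cdot M^{\Oh(1)}$. For $c,\gamma,d\ge2$, the construction preserves being $c$-closed and being weakly $\gamma$-closed. For maximization, it also preserves being $d$-degenerate.
\end{lemma}
\begin{proof}
Let $D:=\lceil(\lambda+2)M\rceil$. For maximization, attach leaves to each vertex $v$ until its degree is $D+w(v)$, and let $w':=\deg_{G'}$. For minimization, attach new cliques on $2D$ vertices, each by a single edge, until the degree of $v$ is $D-w(v)$, and let $w':=-\deg_{G'}$.

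In both cases, $w'(v)-\lambda\Delta(G)\ge w'(y)$ for every old vertex $v$ and every new vertex $y$. Replacing all new vertices of a $k$-set by arbitrary unused old vertices therefore does not decrease the objective. On $k$-subsets of $V(G)$, the objectives for $w$ and $w'$ differ by the constant $kD$. This gives the equivalence.

A new vertex has at most one common neighbor with any non-neighbor, and no new vertex is a common neighbor of two old vertices. This proves the statements on closure, where the new vertices go first in a closure ordering. Attaching leaves preserves $d$-degeneracy.
\end{proof}

\subsection{Circuits}

Our circuits are Boolean and have fan-in two. Each has an accepting gate and a list of \emph{marked} gates, in which repetitions are allowed. The size of a circuit includes the length of this list. The next lemma combines the textbook reduction to \textsc{Independent Set} with the double subdivision of Poljak~\cite{Pol74}.

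\begin{lemma}\label{lem:circuit}
Given a circuit of size $s$, we can compute in polynomial time an integer $\kappa$ and a graph $\Gamma$ on $\Oh(s)$ vertices, with one vertex, called a \emph{port}, for each mark, such that the following holds.
\begin{enumerate}
\item The graph $\Gamma$ is $2$-degenerate, has bounded degree, and has no cycle of length below nine. Distinct ports are at distance at least three. No independent set has more than $\kappa$ vertices.
\item For every accepted input, some independent set of size $\kappa$ contains exactly those ports whose gates are true.
\item For every independent set $I$ of size $\kappa$, there is an accepted input such that $I$ contains all ports whose gates are true.
\end{enumerate}
\end{lemma}
\begin{proof}
Describe the accepting computations by a CNF formula of size $\Oh(s)$ with at most three literals per clause. Using chains of equivalent copies of the variables, we may assume that each variable occurs a bounded number of times and that each mark has its own variable.

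Create an edge between the two literals of each variable. For each clause, create a clique with one vertex per literal, and join this vertex to the opposite literal on the edge of its variable. The resulting graph $\Gamma_0$ is partitioned into $\kappa_0$ such edges and cliques. Its independent sets of size $\kappa_0$ describe exactly the satisfying assignments. The ports are the positive literals of the marked variables.

Obtain $\Gamma$ by subdividing every edge twice, and let $\kappa:=\kappa_0+|E(\Gamma_0)|$. An independent set of $\Gamma_0$ extends by one subdivision vertex per edge. Conversely, let $I$ be independent in $\Gamma$. While $I$ contains both ends of an edge of $\Gamma_0$, replace one end by its neighbor on the subdivided edge. This keeps the size of $I$ and adds no vertex of $\Gamma_0$. At the end, the set consists of an independent set of $\Gamma_0$ and at most one subdivision vertex per edge. All three statements follow.
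\end{proof}

Applying Lemma~\ref{lem:unweight} to the weighted instance $(\Gamma,0,\kappa,0)$ gives the following. It is a linear-size version of the usual way of turning a compression into a kernel~\cite{BTY11}.

\begin{corollary}\label{cor:back}
Satisfiability of a circuit of size $s$ reduces in polynomial time to an instance of \Deg{} of size $\Oh(s)$ whose graph is $2$-closed and, for maximization, $2$-degenerate.
\end{corollary}

\section{Parameterization by $c$-Closure}

\begin{theorem}\label{thm:closure}
For every $c\ge2$, \Deg{} on $c$-closed graphs has a kernel of size $\Oh(k^{c+2})$. Unless \PHC, it has no compression of bitsize $\Oh(k^{c+2-\epsilon})$ for any $\epsilon>0$.
\end{theorem}

\subsection{A Kernel of Size $\Oh(k^{c+2})$}

The two rules below are adapted from~\cite{KKNS22}. We apply the second one to color classes, which avoids the loss caused by a Ramsey bound. Fix an ordering of the vertices by nonincreasing weight.

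\begin{rrule}\label{rr:neighbors}
Delete a vertex $v$ that has more than $(c-1)(k-1)$ earlier neighbors.
\end{rrule}

\begin{lemma}
Reduction Rule~\ref{rr:neighbors} is correct.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:exchange} with the earlier neighbors of $v$ as candidates. A neighbor of $v$ rules out only itself, and a non-neighbor rules out at most $c-1$ candidates.
\end{proof}

\begin{rrule}\label{rr:independent}
Let $I$ be an independent set with $|I|>k^c$. For a vertex set $X$, let $I_X$ consist of the vertices of $I$ that are adjacent to all of $X$. Start with $X=\emptyset$. As long as some $y\notin X$ has more than $k^{c-|X|-1}$ neighbors in $I_X$, add $y$ to $X$. Then delete a lightest vertex $v$ of $I_X$.
\end{rrule}

\begin{lemma}
Reduction Rule~\ref{rr:independent} is correct.
\end{lemma}
\begin{proof}
The process maintains $|I_X|>k^{c-|X|}$. It stops with $|X|<c$, since otherwise two vertices of $I$ would have $c$ common neighbors. Take the at least $k^{c-|X|}$ vertices of $I_X\setminus\{v\}$ as candidates. A vertex of $X$ rules out none of them, a vertex of $I_X$ rules out only itself, and any other vertex rules out at most $k^{c-|X|-1}$. So $k-1$ vertices do not rule out all candidates, and Lemma~\ref{lem:exchange} applies.
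\end{proof}

\begin{proposition}\label{prop:closure-upper}
\Deg{} on $c$-closed graphs has a kernel of size $\Oh(k^{c+2})$.
\end{proposition}
\begin{proof}
Pass to the weighted instance and apply Reduction Rule~\ref{rr:neighbors} exhaustively. Greedy coloring now uses at most $ck$ colors. Apply Reduction Rule~\ref{rr:independent} until no color class has more than $k^c$ vertices. At most $ck^{c+1}$ vertices and $c^2k^{c+2}$ edges remain. By Lemma~\ref{lem:clip}, we may assume that the weights have $\Oh(\log k)$ bits.

Take a circuit with one input per vertex, describing $S$, and one conjunction per edge. Summing $m$ bits takes $\Oh(m)$ gates, and summing the selected weights takes $\Oh(\log k)$ gates per vertex. Hence $\Oh(k^{c+2})$ gates suffice to test $|S|=k$ and $f(S)\ge t$. Apply Corollary~\ref{cor:back}.
\end{proof}

\subsection{A Matching Lower Bound}

As in the instance choice gadget of~\cite{KKNS22}, a solution selects an address by omitting a few vertices from a clique. With $p$ choices for each of $c-1$ omitted vertices, there are $p^{c-1}$ addresses. We gain three more factors of $p$ by also selecting a small clique at that address, a vertex in that clique, and an edge at that vertex.

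\begin{proposition}\label{prop:closure-lower}
Let $c\ge2$. Unless \PHC, \Deg{} on $c$-closed graphs has no compression of bitsize $\Oh(k^{c+2-\epsilon})$.
\end{proposition}
\begin{proof}
Let $\varphi_1,\dots,\varphi_N$ be instances of \textsc{SAT}, padded to bit strings of a common length $n$. Let $r:=c-1$, and let $p$ be the smallest prime with $p^{r+3}\ge2nN$. Write $\F:=\F_p$ and $Z:=\F\cup\{\infty\}$, and let $\one$ denote an all-ones vector. For $X\in\F^j$ let
\[\pi(X):=(X_2-X_1,\dots,X_j-X_1)\in\F^{j-1}.\]
Note that distinct vectors with the same image under $\pi$ differ in every coordinate. We build a weighted instance with integer weights.

\paragraph{Construction:}
A \emph{site} of dimension $j\in[r]$ contains a clique $T$ of \emph{hubs}. These are the vertices $h_{i,x}$ for $i\in[j]$ and $x\in\F$, together with fewer than $\eta$ further vertices. The latter are added so that $\lambda a$ is an integer, where $a:=|T|-j$. Every hub has weight $\lambda a$, and all other vertices of the construction have weight zero. For each \emph{address} $X\in\F^j$, the site contains $\nu\ge2$ disjoint cliques, called \emph{cells}. Their vertices are adjacent to $h_{1,X_1},\dots,h_{j,X_j}$. We use two kinds of sites.
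\begin{itemize}
\item A \emph{relay} has, at address $X$, the cell $\{(X,z,0),(X,z,1)\}$ for every $z\in Z$.
\item A \emph{head} has dimension $r$ and, at address $X$, the cell $\{(X,i,z):z\in Z\}$ for every $i\in\F$.
\end{itemize}
An \emph{arm} consists of relays $W_1,\dots,W_r$ of dimensions $1,\dots,r$ and a head $H$. For all values of the indices, it has the following edges, which we call \emph{links}:
\begin{align*}
&\text{between }(\pi(X),z,1)\in W_{j-1}\text{ and }(X,z,0)\in W_j\qquad(2\le j\le r),\\
&\text{between }(X+i\one,z,1)\in W_r\text{ and }(X,i,z)\in H.
\end{align*}
A \emph{reader} consists of two arms, with heads $H$ and $H'$. A \emph{slot} is a pair of vertices $(X,i,z)\in H$ and $(X',i',z')\in H'$ with $z,z'\in\F$ and
\begin{equation}\label{eq:slot}
\pi(X)=\pi(X'),\qquad i+z'=i'+z=X_1X_1'.
\end{equation}
The slots correspond bijectively to the tuples $(X,X_1',i,i')\in\F^{r+3}$. Assign a distinct slot to each triple $(m,\ell,\beta)\in[N]\times[n]\times\{0,1\}$ by writing the rank of the triple in base $p$. Take $n$ readers. In each of them, every slot becomes a link, except for the slots of those triples $(m,\ell,\beta)$ for which bit $\ell$ of $\varphi_m$ is $\beta$.

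Next, consider a circuit whose input is an index $m\in[N]$, a string $\varphi\in\{0,1\}^n$, and an assignment. It accepts if the assignment satisfies $\varphi$. For reader $\ell$, it computes the slot of $(m,\ell,\beta)$, where $\beta$ is bit $\ell$ of $\varphi$. The two ends of this slot are the \emph{targets} of the two arms. A target $(X,i,z)$ determines an \emph{active address} in every site of its arm. This is $X$ in the head and $X+i\one$ in $W_r$. In $W_{j-1}$ it is the image under $\pi$ of the active address of $W_j$.

We mark the following gates, add the graph $\Gamma$ of Lemma~\ref{lem:circuit}, and attach its ports.
\begin{itemize}
\item For each hub $h_{i,x}$, mark the gate ``coordinate $i$ of the active address of this site is $x$''. Join its port to the hub.
\item For each arm and each $z^*\in Z$, mark the gate ``the last entry of the target is not $z^*$''. Join its port to $(X,z^*,0)\in W_1$ for all $X\in\F$. These edges also count as links.
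\end{itemize}
Finally, summing over all sites, set
\[k:=\kappa+\sum(a+\nu),\qquad t:=\sum\lambda\binom{a+1}{2}.\]
The circuit has size $p\,(n\log p)^{\Oh(1)}$, so $k\le N^{1/(c+2)+o(1)}n^{\Oh(1)}$.

\paragraph{Closure:}
We first describe the links.

\begin{claim}\label{cl:links}
(a) If two vertices of one site are linked to a common vertex, then this vertex is unique and their addresses differ in every coordinate. (b) Any two cells are joined by at most one link.
\end{claim}
\begin{claimproof}
Part (b) is immediate for relays. For two heads, it holds because \eqref{eq:slot} determines $z$ and $z'$ from the two cells.

For (a), consider a relay first. Every vertex linked to some $(X,z,1)$ has no other link to this relay. Each $(X,z,0)$ has only one link, and if $(X,z,0)$ and $(Y,z^*,0)$ are linked to the same vertex, then $z=z^*$ and $\pi(X)=\pi(Y)$.

Now let $(X,i,z)$ and $(Y,i^*,z^*)$ be distinct vertices of $H$; the head $H'$ is symmetric. If they are linked to a common vertex of $W_r$, then this vertex is unique, $z=z^*$, and $X-Y=(i^*-i)\one\ne0$. If they are linked to a common vertex $(X',i',z')$ of $H'$, then
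\[\pi(X)=\pi(Y)\quad\text{and}\quad i-i^*=z-z^*=(X_1-Y_1)X_1'.\]
Here $X_1\ne Y_1$, since the two vertices are distinct. So $X_1'$ is determined, and with it $(X',i',z')$. The two situations exclude each other, because the first has $z=z^*$ and $i\ne i^*$.
\end{claimproof}

We show that nonadjacent vertices $u,v$ have at most $r$ common neighbors.
\begin{itemize}
\item Let $u$ and $v$ be cell vertices of one site. By Claim~\ref{cl:links}(a), their common neighbors are either at most $r$ hubs or a single linked vertex.
\item Let $u$ and $v$ be cell vertices of different sites. The sites of a reader form a path, and links join consecutive sites. If the two sites are consecutive, then every common neighbor gives its own link between the cells of $u$ and $v$. By (b), there is at most one. Otherwise all common neighbors lie in one site and are linked to both $u$ and $v$. By (a), there is at most one.
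\item Let $u$ be a hub and $v\notin V(\Gamma)$. If $v$ is in the same site, then the common neighbors are the at most $r$ hubs adjacent to $v$. Otherwise they are vertices of the site of $u$ that are linked to $v$. By (a), at most one such vertex is adjacent to $u$.
\item Let $u\in V(\Gamma)$. Every vertex outside $\Gamma$ has at most one neighbor in $\Gamma$, and $\Gamma$ has no $4$-cycle. This settles the cases in which $v\in V(\Gamma)$ or $u$ is not a port. If $u$ is a port and $v\notin V(\Gamma)$, then all common neighbors lie outside $\Gamma$. The neighbors of $u$ outside $\Gamma$ are a single hub or the vertices $(X,z^*,0)$ of one relay $W_1$. No two of the latter have a common neighbor other than $u$.
\end{itemize}

\paragraph{Correctness:}
Adding a hub to $x$ selected hubs of a site changes the value of that clique by $\lambda(a-x)$. So the value of a hub clique is at most $\lambda\binom{a+1}{2}$, with equality exactly for $a$ or $a+1$ selected hubs. Thus $f(S)\ge t$ holds if and only if $S$ contains $a$ or $a+1$ hubs of every site and all edges of $G[S]$ lie within hub cliques.

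Suppose that $\varphi_m$ is satisfiable. Give the circuit the input $m$, $\varphi_m$, and a satisfying assignment, and select the independent set of Lemma~\ref{lem:circuit}(2). In each site, select all hubs except those of the active address. Consider an arm with target $(X,i,z)$. In each relay, with active address $Y$, select $(Y,z,0)$ and all $(Y,z^*,1)$ with $z^*\ne z$. In the head, select the target and all $(X,i^*,\infty)$ with $i^*\ne i$. The selected vertices of $W_r$ are linked to no cell at address $X$ other than that of the target, and they are not linked to the target. The two targets of a reader are not linked, by the choice of the links. Hence all edges between the $k$ selected vertices lie within hub cliques, and we have a solution.

Conversely, let $S$ be a solution. If $S$ contains $a+1$ hubs of a site, then it contains no cell vertex there. If it contains $a$ hubs, then it uses the cells of at most one address, with at most one vertex per cell. So $S$ has at most $a+\nu$ vertices in each site and at most $\kappa$ vertices in $\Gamma$. Since $|S|=k$, equality holds everywhere.

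By Lemma~\ref{lem:circuit}(3), there is an accepted input, with index $m$ and string $\varphi$, all of whose true ports lie in $S$. These ports force the hubs of the active addresses out of $S$. Hence $S$ has exactly one vertex in each cell at an active address, and no other cell vertices.

Consider an arm with target $(X,i,z)$, and let $z^*\ne z$. The port for $z^*$ is in $S$. So, at the active address $Y$ of $W_1$, the set $S$ misses $(Y,z^*,0)$ and contains $(Y,z^*,1)$. The links carry this conclusion through $W_2,\dots,W_r$, and then force $(X,i,z^*)\notin S$. Therefore $S$ contains the target. It follows that the slot computed for each reader is not a link. This means $\varphi=\varphi_m$, so $\varphi_m$ is satisfiable.

Lemmas~\ref{lem:unweight} and~\ref{lem:composition} complete the proof.
\end{proof}

Propositions~\ref{prop:closure-upper} and~\ref{prop:closure-lower} together prove Theorem~\ref{thm:closure}.

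\section{Parameterization by Degeneracy}

Since minimization has a kernel of size $(d+k)^{\Oh(1)}$~\cite{KKNS22}, we consider maximization.

\begin{theorem}\label{thm:degeneracy}
For every $d\ge2$, \DegMax{} on $d$-degenerate graphs has a kernel of size $\Oh(k^d\log k)$. Unless \PHC, it has no compression of bitsize $\Oh(k^{d-\epsilon})$ for any $\epsilon>0$.
\end{theorem}

\subsection{A Kernel of Size $\Oh(k^d\log k)$}

Panolan and Yaghoubizade~\cite{PY22} reach $\Oh(k^{d+1})$ vertices by finding sunflowers among neighborhoods. We use out-neighborhoods, and we show that all but $\Oh(k^d)$ of the remaining vertices fall into $\Oh(k^d)$ classes of interchangeable vertices. Fix an acyclic orientation with out-degrees at most $d$, and write $N^+(v)$ for the out-neighborhood of $v$.

\begin{rrule}\label{rr:sunflower}
If $(d+2)k$ vertices have distinct out-neighborhoods that form a sunflower, then delete a lightest one of these vertices.
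\end{rrule}

\begin{lemma}
Reduction Rule~\ref{rr:sunflower} is correct.
\end{lemma}
\begin{proof}
Let $v$ be the deleted vertex, and take the other $(d+2)k-1$ vertices as candidates in Lemma~\ref{lem:exchange}. The core $C$ is contained in $N(v)$. So $y$ rules out $u$ only if $u=y$, or $u\in N^+(y)$, or $y\in N^+(u)\setminus C$. Each $y$ therefore rules out at most $d+2$ candidates.
\end{proof}

\begin{proposition}\label{prop:deg-upper}
\DegMax{} on $d$-degenerate graphs has a kernel of size $\Oh(k^d\log k)$.
\end{proposition}
\begin{proof}
Pass to the weighted instance, apply Reduction Rule~\ref{rr:sunflower} exhaustively, and apply Lemma~\ref{lem:clip}. By the sunflower lemma, there are $\Oh(k^d)$ distinct out-neighborhoods. Let $V_0$ consist of the $2k$ heaviest vertices, or of all vertices if there are fewer. Shift the weights and $t$ so that the lightest vertex of $V_0$ has weight zero.

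If $|V_0|=2k$, then for every $k$-set $S$ the set $U:=V_0\setminus S$ has at least $k$ vertices. At most $d(|U|+k)\le2d|U|$ edges join $U$ to $S$, so some $u\in U$ has at most $2d$ neighbors in $S$. Replacing a vertex of $S$ of weight below $-2\lambda d$ by $u$ improves $S$. We may thus delete all vertices of weight below $-2\lambda d$. Only a constant number of weights now occur outside $V_0$.

Let $Y$ be the union of $V_0$ and all out-neighborhoods. Then $|Y|=\Oh(k^d)$, and $G[Y]$ has $\Oh(k^d)$ edges. The vertices outside $Y$ have no in-neighbors, so they form an independent set. Partition them by weight and neighborhood into $\Oh(k^d)$ classes.

Up to symmetry, a $k$-set $S$ is described by one bit for each vertex of $Y$ and, for each class $P$, the number $z_P\le\min(k,|P|)$ of vertices selected from $P$. The class $P$ contributes $z_P\,(w_P-\lambda|N(P)\cap S|)$ to $f(S)$, where $w_P$ is the common weight. The second factor has a constant number of bits and depends on at most $d$ input bits. Hence a circuit of size $\Oh(k^d\log k)$ tests whether a description is that of a solution. Apply Corollary~\ref{cor:back}.
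\end{proof}

\subsection{A Matching Lower Bound}

\begin{proposition}\label{prop:deg-lower}
Let $d\ge2$. Unless \PHC, \DegMax{} on $d$-degenerate graphs has no compression of bitsize $\Oh(k^{d-\epsilon})$.
\end{proposition}
\begin{proof}
Take instances $G_x$, $x\in[p]^d$, of \textsc{Multicolored Clique}. By padding, we may assume that they share a vertex set $U$ and its partition into $s$ independent color classes. We may also assume that $\ell:=ds$ satisfies $\binom{\ell}{d}/\ell>1+1/\lambda$.

\paragraph{Construction:}
Following the scheme of Dell and Marx~\cite{DM12}, we first form a $d$-uniform hypergraph $H$ on $[d]\times[p]\times U$. A set of $d$ vertices is a hyperedge if it satisfies both of the following conditions.
\begin{enumerate}
\item Any two of its members $(i,a,u)$ and $(i,a',u')$ with the same first entry have $a=a'$, and $u$ and $u'$ have different colors.
\item If it has the form $\{(i,x_i,u_i):i\in[d]\}$, then $u_1$ and $u_2$ are equal or adjacent in $G_x$.
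\end{enumerate}
Let $G$ be the incidence graph of $H$, which is $d$-degenerate. Give weight one to the $h:=dp|U|$ vertices of $H$ and weight zero to the hyperedges. Set $k:=h-\ell+\binom{\ell}{d}$ and $t:=h-\ell$. Then $k\le p\,|U|^{\Oh(1)}$.

\paragraph{Correctness:}
A multicolored clique $K$ of $G_x$ gives the clique $\{(i,x_i,u):i\in[d],\,u\in K\}$ of $H$ on $\ell$ vertices. Conversely, consider a clique of $H$ on $\ell$ vertices. By the first condition, it has the form $\{(i,x_i,u):i\in[d],\,u\in K_i\}$, where each $K_i$ has one vertex of every color. By the second condition, $K_1=K_2$, and this set is a clique of $G_x$.

It remains to show that the weighted instance has a solution exactly when $H$ has a clique on $\ell$ vertices. Let $S$ be a $k$-set that omits exactly $y$ vertices of $H$. If $y>\ell$, then $f(S)<t$. Otherwise, $S$ contains $\binom{\ell}{d}-(\ell-y)$ hyperedges, of which at most $\binom{y}{d}\le\frac{y}{\ell}\binom{\ell}{d}$ have no neighbor in $S$. For $y<\ell$ this gives
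\[f(S)\le h-y-\lambda(\ell-y)\Bigl(\tbinom{\ell}{d}/\ell-1\Bigr)<h-\ell.\]
For $y=\ell$, we have $f(S)\ge t$ exactly when the $\binom{\ell}{d}$ selected hyperedges lie within the $\ell$ omitted vertices. Lemmas~\ref{lem:unweight} and~\ref{lem:composition} complete the proof.
\end{proof}

This proves Theorem~\ref{thm:degeneracy}. The kernel is not \emph{strict} in the sense of~\cite{FFH16}, since it increases the parameter. For $d\ge3$ and outputs of bounded degeneracy, this cannot be avoided.

\begin{proposition}\label{prop:strict}
Let $d\ge3$ and $\epsilon>0$. Unless \PHC, no kernelization for \DegMax{} on $d$-degenerate graphs always outputs a graph of bounded degeneracy and size $\Oh(k^{2d-1-\epsilon})$ together with a parameter $k'=\Oh(k)$.
\end{proposition}
\begin{proof}
Consider an output with $m$ edges as a weighted instance with $w=\deg$, and take $\omega$ and $D=\Oh(k)$ from Lemma~\ref{lem:clip}. Delete the vertices of weight at most $\omega-D$. Put the vertices of weight at least $\omega+D$ into the solution: delete each of them, subtract $\lambda$ from the weights of its neighbors, and update the budget and the threshold. The remaining graph has maximum degree below $\omega+D$. By Lemma~\ref{lem:exchange}, we need to keep only its $k'(\omega+D)+1$ heaviest vertices.

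If $\omega\le2D$, then $\Oh(k^2)$ vertices remain. Otherwise, each remaining vertex originally had degree above $\omega/2$, so at most $\min(\Oh(k\omega),4m/\omega)=\Oh(\sqrt{km})$ vertices remain. As the degeneracy is bounded, the result can be encoded with $\Oh((k^2+k^{d-\epsilon/2})\log k)$ bits. Proposition~\ref{prop:deg-lower} now applies.
\end{proof}

\section{Parameterization by Weak Closure}

\begin{theorem}\label{thm:weak}
\Deg{} can be solved in $(\gamma k)^{\Oh(k)}|V(G)|^{\Oh(1)}$ time on weakly $\gamma$-closed graphs. Unless \PHC, it has no polynomial compression on weakly $2$-closed graphs.
\end{theorem}

\subsection{Fixed-Parameter Tractability}

\begin{proposition}\label{prop:fpt}
Weighted instances on weakly $\gamma$-closed graphs can be solved in $(\gamma k)^{\Oh(k)}$ times polynomial time.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:clip}, we may assume that only $\Oh(k)$ different weights occur. Fix a closure ordering. A non-neighbor of a vertex $v$ is adjacent to fewer than $\gamma$ later neighbors of $v$. So, by Lemma~\ref{lem:exchange}, we may delete $v$ if it has more than $\gamma(k-1)$ later neighbors of its own weight. Afterwards, the graph is $\Oh(\gamma k^2)$-colorable.

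Hence a set $T$ of $\Oh(\gamma k^3)$ heaviest vertices either is the whole vertex set or contains an independent set of size $k$. Such an independent set is at least as good as any $k$-set that avoids $T$. So some optimal set meets $T$. Branch on a vertex of $T$, delete it, subtract $\lambda$ from the weights of its neighbors, and update $k$ and $t$.
\end{proof}

\subsection{Robust Circuits}

The lower bound needs a version of Lemma~\ref{lem:circuit} in which every deviation is expensive. We use the point-line incidence graph of the projective plane of prime order $p$. It is $(p+1)$-regular, has no $4$-cycle, and has second largest eigenvalue $\sqrt p$. By the bound of Alon and Milman~\cite{AM85}, every set $Y$ of at most half of its vertices is left by at least $(p+1-\sqrt p)|Y|/2\ge p|Y|/4$ edges.

\begin{lemma}\label{lem:robust}
Let $\theta$ be a positive integer, and consider a circuit of size $s$ that accepts every input. In time polynomial in $s$ and $\theta$, we can compute numbers $k_0$ and $F_0$ and a graph $\Lambda$ on $\Oh(s\theta^2)$ vertices, with nonnegative integer weights and a port for each mark, such that the following holds.
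\begin{enumerate}
\item The graph $\Lambda$ has no $4$-cycle, and distinct ports are at distance at least three.
\item For every input, some set $A$ with $|A|=k_0$ and $f(A)=F_0$ contains exactly the true ports.
\item Every set $A\subseteq V(\Lambda)$ satisfies $f(A)\le F_0-\theta\max(1,k_0-|A|)$, unless $|A|=k_0$, $f(A)=F_0$, and $A$ contains all true ports of some input.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\Gamma$ and $\kappa$ from Lemma~\ref{lem:circuit}, and choose a prime $p=\Oh(\theta)$ with $\lambda p/8\ge2\theta+\lambda\Delta(\Gamma)+1$. For each $v\in V(\Gamma)$, take a copy $B_v$ of the incidence graph, with point set $P_v$. Every vertex gets weight $\lceil\lambda(p+1)/2\rceil$, and one point of each $P_v$ gets an additional weight $\theta$. For each edge $uv$ of $\Gamma$, join $P_u$ and $P_v$ by a matching with $\lceil2\theta/\lambda\rceil$ edges. Each port $v$ of $\Gamma$ is replaced by an arbitrary point of $P_v$.

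Since $\Gamma$ has no short cycle, a $4$-cycle that leaves some $B_u$ uses two opposite edges of one matching. Its other two edges would then join two points of one plane, which is impossible. Distances between ports do not decrease. This proves (1).

For $I\subseteq V(\Gamma)$, let $A_I$ contain the points of $B_v$ for $v\in I$ and the lines of $B_v$ for $v\notin I$. All these sets have the same size $k_0$. For a constant $F$ we have
\[f(A_I)=F+\theta|I|-\lambda\lceil2\theta/\lambda\rceil\,m_\Gamma(I).\]
Let $F_0:=F+\theta\kappa$, and note that $|I|-m_\Gamma(I)\le\kappa$. So $f(A_I)=F_0$ if $I$ is independent and has size $\kappa$, and $f(A_I)\le F_0-\theta$ otherwise. This proves (2), and it proves (3) for the sets $A_I$.

For any other set $A$, choose $I$ such that $Y:=A\mathbin\triangle A_I\ne\emptyset$ contains at most half of each $B_v$. Disregarding the additional weights and the matchings, the value of $A$ in $B_v$ is $\lambda/2$ times the number of edges cut by $A$, plus $\xi|A\cap B_v|$. Here $\xi\in[0,1)$ is the rounding error of the weights. The set $A_I$ cuts all edges of $B_v$, whereas $A$ cuts none of those that leave $Y$. The additional weights and the matchings account for a difference of at most $(\theta+\lambda\Delta(\Gamma))|Y|$. Hence
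\[f(A)\le f(A_I)-\bigl(\lambda p/8-1-\theta-\lambda\Delta(\Gamma)\bigr)|Y|\le F_0-\theta|Y|.\]
Since $|Y|\ge\max(1,k_0-|A|)$, statement (3) follows.
\end{proof}

\subsection{No Polynomial Kernel on Weakly 2-Closed Graphs}

We place the instances at the bottom of a tree of cliques in which ancestors are joined to their descendants. Selecting the siblings of the nodes on one path from the root blocks all instances but one. To make a solution behave in this way, we give each vertex of the tree additional neighbors, its \emph{controls}. Weak closure allows a control to serve one vertex below each of the $b$ children of the root. Consequently, a tree with $b^j$ addresses can be controlled by trees with $b^{j-1}$ addresses, and we can recurse.

\begin{proposition}\label{prop:weak-lower}
Unless \PHC, \Deg{} on weakly $2$-closed graphs has no polynomial compression.
\end{proposition}
\begin{proof}
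Fix an integer $J\ge2$. By Lemma~\ref{lem:circuit}, \textsc{Independent Set} is NP-hard on graphs without $4$-cycles. Take $N$ such instances on at most $n\ge2$ vertices each. By adding isolated vertices, we may assume that all of them ask for the same size $\kappa\le n$.

Let $b=2^e$ be the smallest power of two with $b\ge N^{1/J}$ and $b\ge n^{C_J}$, where $C_J$ is a sufficiently large constant. Let $\F$ be the field with $b$ elements, which we identify with the strings of $e$ bits. Repeating instances if necessary, index them as $G_q$ with $q\in\F^J$. We build a weighted instance with $k\le b^C$, where $C$ does not depend on $J$. The constants
\[h_j:=2J^2\cdot6^{\sum_{2\le i<j}(h_i+2)}\qquad(j=2,\dots,J)\]
will determine the numbers of layers.

\paragraph{Decoders:}
All ports below belong to one circuit, which has input $x\in\F^J$ and accepts every input. We implement it by the graph $\Lambda$ of Lemma~\ref{lem:robust}. For each $x$, certain vertices will be \emph{wanted}. A port is wanted if its gate is true.

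A \emph{decoder of level $j$} is specified by functions $\phi\colon\F^J\to\F^j$ and $\beta\colon\F^J\to\{0,1\}$. It has an \emph{output} $y_q$ for each $q\in\F^j$, and
\begin{equation}\label{eq:output}
y_q\text{ is wanted}\iff\phi(x)=q\text{ and }\beta(x)=1.
\end{equation}
A decoder of level one consists of $b$ new ports for these predicates.

A decoder of level $j\ge2$ is a tree. Apart from the root, its nodes are the pairs $(a,\rho)$, where $a\in\F$ and $\rho$ is a string of at most $(j-1)e+1$ bits. The nodes with empty $\rho$ are the children of the root, and the children of $(a,\rho)$ are $(a,\rho0)$ and $(a,\rho1)$. The nodes with first entry $a$ form the \emph{branch} $a$. We identify the vectors $q\in\F^j$ with the nodes that have $|\rho|=(j-1)e$. The leaves are then $q0$ and $q1$.

Every node other than the root is replaced by a clique, which for a leaf is a single vertex. Two cliques are completely joined if one node is an ancestor of the other. We let $y_q$ be the leaf $q0$. The \emph{path} of $x$ leads from the root to the leaf $\phi(x)\beta(x)$. A node and its vertices are wanted if the node is not on the path but its parent is. This gives~\eqref{eq:output}.

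We divide the tree into \emph{layers}. The children of the root form the \emph{top layer}, and the leaves form the last layer. The depths in between are split into at most $h_j$ layers of at most $\lceil(j-1)e/h_j\rceil$ consecutive depths each. Every layer has a clique size $L$ and a control number $r$, which are fixed later.

\paragraph{Controls:}
Each vertex of the top layer is joined to $r$ new ports for the predicate ``the node of this vertex is on the path''. These are its controls.

For a vertex in any other layer, its \emph{anchor} is its lowest ancestor node in the previous layer. Its \emph{type} consists of its layer, the bit string that leads from the anchor to its node, and its position within its clique. Type and anchor determine the vertex. For an anchor $(a,\rho)$, let $\hat\rho\in\F^{j-1}$ be the string $\rho$ padded with zeros.

Fix a type and a set of $r$ field elements. For each element $s$ of this set, create a new decoder of level $j-1$ as follows. Given $x$, exactly one vertex $u$ of this type has its anchor $(a,\rho)$ on the path. The new decoder is specified by
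\[\phi'(x):=\hat\rho+sa\one,\qquad\beta'(x):=1\text{ if and only if $u$ is not wanted}.\]
Every vertex of this type, with anchor $(a^*,\rho^*)$ say, is joined to the output with index $\hat\rho^*+sa^*\one$. The $r$ outputs so obtained are its controls.

The construction starts from one decoder of level $J$ with $\phi(x)=x$ and $\beta(x)=1$. In this \emph{main tree}, we join each $G_q$ completely to the cliques of the node $q$ and of its ancestors.

\begin{claim}\label{cl:wanted}
For every $x$, the following holds.
\begin{enumerate}
\item[(a)] A wanted vertex of a tree has no wanted neighbor outside its own clique.
\item[(b)] For an unwanted vertex of a tree, either all its controls are wanted, or it has a wanted ancestor node in a higher layer.
\item[(c)] No vertex of $G_x$ has a wanted neighbor. Every other $G_q$ is joined to a wanted clique.
\end{enumerate}
\end{claim}
\begin{claimproof}
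No wanted node is an ancestor of another one. In the top layer, the controls of a vertex are wanted exactly when the vertex is not. By~\eqref{eq:output}, the same holds for every vertex whose anchor is on the path. This includes all wanted vertices below the top layer, and (a) follows. If the anchor of a vertex is not on the path, then the first node off the path on the way from the root to the anchor is wanted. This proves (b). The same argument, applied to the node $q$, proves (c).
\end{claimproof}

\paragraph{Weights:}
We partition the vertices into \emph{stages} $V_0,\dots,V_z$. Let $V_0:=V(\Lambda)$, and let $V_1$ be the union of the top layers of all trees. Then, for $j=2,\dots,J$ in turn, each of the other layers of level $j$ gives a stage, taken from top to bottom. Such a stage is the union of this layer over all trees of level $j$. The last stage $V_z$ consists of the graphs $G_q$. Controls and higher layers thus always lie in earlier stages.

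We fix the stages from last to first. The vertices of $V_z$ have weight zero, and the \emph{quota} of $V_z$ is $k_z:=\kappa$. For $i<z$, let $g$ be the largest weight in the stages after $V_i$, let $k'$ be the sum of their quotas, and let $\sigma_i:=(g+1)(k'+1)$. Then, for every integer $\delta\ge1$,
\begin{equation}\label{eq:tail}
\text{at most $k'+\delta$ vertices from the stages after $V_i$ have total weight less than }\sigma_i\delta.
\end{equation}
For $1\le i<z$, the clique size, vertex weight, and control number of stage $i$ are
\[L_i:=\lceil2\sigma_i/\lambda\rceil\ \ (\text{but $L_i:=1$ for leaves}),\qquad g_i:=\sigma_i+\lceil\lambda L_i\rceil,\qquad r_i:=\lceil2g_i/\lambda\rceil.\]
Let $A_i$ be the set of wanted vertices in $V_i$. Each tree has $b-1$ wanted nodes in its top layer and one at every other depth. So the quota $k_i:=|A_i|$ and the value $F_i:=f(A_i)\ge0$ do not depend on $x$. The number of trees of level $j$ depends only on stages of higher levels, which come later. Hence the definitions are not circular.

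Finally, apply Lemma~\ref{lem:robust} with $\theta:=\sigma_0$, and set
\[k:=\sum_{i=0}^{z}k_i,\qquad t:=\sum_{i=0}^{z-1}F_i.\]

\paragraph{Size:}
While fixing $V_{z-1},\dots,V_2$, we maintain a number $M$ that exceeds all weights, clique sizes, and control numbers fixed so far, the sum of the quotas fixed so far, and the numbers of decoders in the levels reached so far. We start with $M=(n+1)Je$. By the choice of $C_J$, we may assume that this exceeds any given constant.

For a new stage, $\sigma_i\le M^2$, and $L_i$, $g_i$, and $r_i$ are at most $M^3$. A layer has at most $M$ depths, so $k_i\le M^5$. It therefore suffices to replace $M$ by $M^6$. When all stages of level $j$ are fixed, each of its at most $h_j+1$ layers has at most $4b^{J/h_j}M$ types. So there are fewer than $M^6b^{J/h_j}$ decoders of level $j-1$, and we replace $M$ by this number.

After the factor $b^{J/h_j}$ has entered, at most $\sum_{2\le i<j}(h_i+2)$ further steps follow. By the choice of $h_j$, this factor grows to at most $b^{1/(2J)}$. The final value of $M$ is thus at most $(ne)^{C'}b^{1/2}$ for a constant $C'$ depending on $J$. This is at most $b$ if $C_J$ is large enough. In particular, $\F$ has the $r_i$ elements that the controls of the stages $i\ge2$ require.

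There are at most $Jb$ trees, and $L_1$, $g_1$, and $r_1$ are $\Oh(b^2)$. So $k_1$, $\sigma_0$, and the number of ports are at most $b^{\Oh(1)}$, with exponents independent of $J$. Each predicate is computed from $x$ by a number of field operations and string comparisons that depends only on $J$. It therefore has a circuit of size $e^{\Oh(1)}\le b$. By Lemma~\ref{lem:robust}, we get $k\le b^C$ for a constant $C$ independent of $J$. For fixed $J$, the whole instance, including its weights, has size polynomial in $b$ and is computed in polynomial time.

\paragraph{Weak closure:}
Call a vertex a \emph{control of a tree} if it is a control of some vertex of that tree. The controls of a tree have four properties.
\begin{enumerate}
\item[(C1)] They are pairwise nonadjacent, since they are ports or leaves of decoders created for this tree only.
\item[(C2)] Each has at most one neighbor in each branch of the tree. A control of the top layer has only one neighbor in the tree. For an output, its decoder determines the type and $s$, and then its index and $a$ determine $\hat\rho$.
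\item[(C3)] Two vertices of the tree share at most one control. To share any, they must have the same type and distinct anchors. Then $\hat\rho+sa\one=\hat\rho^*+sa^*\one$ holds for at most one $s$.
\item[(C4)] Two controls of the same vertex have no common neighbor outside the tree. They are distinct ports, or they belong to distinct decoders, whose recursive constructions are disjoint.
\end{enumerate}
Order the trees by decreasing level, with ancestors before descendants within each tree. Place the graphs $G_q$ directly after the main tree, and place $\Lambda$ last. Let $u<v$ be nonadjacent. If $u$ lies in $\Lambda$ or in some $G_q$, then the common neighbors of $u$ and $v$ after $u$ exist only if $v$ lies in the same graph, and they lie in that graph too. As it has no $4$-cycle, there is at most one.

Now let $u$ lie in a tree, where we regard each $G_q$ as lying below the node $q$ of the main tree. The later neighbors of $u$ are its controls and a set $Q$ of vertices at or below its node. The set $Q$ lies in one branch.
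\begin{itemize}
\item If $v$ is in the same tree, then it has no neighbor in $Q$. It is adjacent to at most one control of $u$, by (C3).
\item If $v$ is a control of this tree, then it has at most one neighbor in $Q$, by (C2). It is adjacent to no control of $u$, by (C1).
\item Any other $v>u$ has no neighbor in $Q$. It is adjacent to at most one control of $u$, by (C4).
\end{itemize}
So the graph is weakly $2$-closed.

\paragraph{Correctness:}
Suppose that $G_x$ has an independent set of size $\kappa$. Add to it the sets $A_1,\dots,A_{z-1}$ for this $x$ and the set given by Lemma~\ref{lem:robust}(2). By Claim~\ref{cl:wanted}, no edge joins selected vertices of different stages. So the union has size $k$ and value $t$.

Conversely, let $|S|=k$ and $f(S)\ge t$, and write $S_i:=S\cap V_i$. We add the sets $S_0,S_1,\dots$ in turn and track the value of $f$. Each set increases the value by at most its total weight.

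Let $\delta:=\max(1,k_0-|S_0|)$. If $f(S_0)\le F_0-\sigma_0\delta$, then \eqref{eq:tail} gives $f(S)<F_0\le t$, a contradiction. By Lemma~\ref{lem:robust}(3), we therefore have $|S_0|=k_0$ and $f(S_0)=F_0$, and $S_0$ contains all wanted ports of some $x$. Fix this $x$.

Suppose that $S_i\ne A_i$ for some $1\le i<z$. Take the least such $i$, and let $\delta:=|S_i\mathbin\triangle A_i|$. A vertex of $A_i$ has fewer than $L_i$ neighbors in $A_i$, so
\[f(S_i\cap A_i)\le F_i-\sigma_i|A_i\setminus S_i|.\]
By Claim~\ref{cl:wanted}(b), a vertex of $S_i\setminus A_i$ has at least $2g_i/\lambda$ wanted neighbors in earlier stages. These are either its $r_i$ controls or a clique of size $L_{i'}\ge2\sigma_{i'}/\lambda$ with $i'<i$, where $\sigma_{i'}>g_i$. All of them lie in $S$. Adding this vertex thus changes the value by at most $-g_i\le-\sigma_i$. Consequently,
\[f(S_0\cup\dots\cup S_i)\le F_0+\dots+F_i-\sigma_i\delta.\]
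The later stages contain at most $k_{i+1}+\dots+k_z+\delta$ vertices of $S$. By~\eqref{eq:tail}, we get $f(S)<t$, a contradiction.

Hence $S_i=A_i$ for all $1\le i<z$. It follows that $|S_z|=\kappa$ and $f(S\setminus S_z)\le t$. Since the vertices of $S_z$ have weight zero, none of them has a neighbor in $S$. By Claim~\ref{cl:wanted}(c), the set $S_z$ is an independent set of size $\kappa$ in $G_x$.

After applying Lemma~\ref{lem:unweight}, we have a composition into weakly $2$-closed graphs with $k\le N^{C/J}n^{\Oh(1)}$. Lemma~\ref{lem:composition} excludes compressions of bitsize $\Oh(k^{J/C-\epsilon})$. As $J$ is arbitrary, the proposition follows.
\end{proof}

Propositions~\ref{prop:fpt} and~\ref{prop:weak-lower} together prove Theorem~\ref{thm:weak}.

\section{Conclusion}

Assuming coNP $\not\subseteq$ NP/poly, the kernel exponent of \Deg{} is $c+2$ on $c$-closed graphs and, for maximization, $d$ on $d$-degenerate graphs. On weakly $2$-closed graphs it is unbounded. Some finer questions remain. We do not know the smallest kernel size on weakly closed graphs; in particular, is there a kernel of quasi-polynomial size? We also do not know whether the factor $\log k$ in Theorem~\ref{thm:degeneracy} can be removed. Finally, for kernels that keep the parameter linear in $k$ and the degeneracy bounded, Proposition~\ref{prop:strict} shows that the exponent is at least $2d-1$ when $d\ge3$. Is this value attained?

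\end{document}
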